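# The integral cohomology of real toric spaces, one double cover at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cai and Choi's formula for the integral cohomology of small covers and, more generally, of real toric spaces over shellable complexes. The key is an elementary lemma: if the class of a double cover is a non-zero-divisor mod 2, then the splitting of cohomology into two eigenspaces holds integrally on the subgroup $2H^*$. The same proof works for all Cohen–Macaulay complexes over $\mathbb F_2$, where the formula was conjectured by Fan.

## 1. Introduction

Let $K$ be a simplicial complex of dimension $n-1$ on $[m]=\{1,\dots,m\}$. For a pair of spaces $(U,V)$ put
$$(U,V)^K=\bigcup_{\sigma\in K}U^\sigma\times V^{[m]\setminus\sigma}\subset U^m .$$
The group $\mathbb F_2^m$ acts by sign changes on $\mathbb R\mathcal Z_K=([-1,1],\{\pm1\})^K$. Let $\lambda\colon\mathbb F_2^m\to\mathbb F_2^n$ be a *characteristic function*, meaning that the columns of $\lambda$ indexed by any face of $K$ are linearly independent. Then $\ker\lambda$ acts freely on $\mathbb R\mathcal Z_K$, and
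$$Y=\mathbb R\mathcal Z_K/\ker\lambda$$
is the associated real toric space.

Identify vectors in $\mathbb F_2^m$ with subsets of $[m]$. The rows $\lambda_1,\dots,\lambda_n$ of $\lambda$ form a basis of its row space $W$. For $\omega\subset[m]$ let $K_\omega=\{\sigma\in K:\sigma\subset\omega\}$, with $\widetilde H^{-1}(K_\emptyset)=\mathbb Z$. Coefficients are integers unless shown. For an abelian group $H$, write $2H=\{2h:h\in H\}$.

**Theorem A.** *Suppose that $K$ is pure and shellable or, more generally, Cohen–Macaulay over $\mathbb F_2$. Then for all $k$,*
$$2H^k(Y)\;\cong\;\bigoplus_{\omega\in W}\widetilde H^{k-1}(K_\omega).$$
*Equivalently, for odd primes $p$ and $r\ge1$:*

1. *the summands $\mathbb Z$ and $\mathbb Z/p^r$ of the right side correspond bijectively to those of $H^k(Y)$;*
2. *the summands $\mathbb Z/2^r$ of the right side correspond bijectively to the summands $\mathbb Z/2^{r+1}$ of $H^k(Y)$.*

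The two forms are equivalent because $H\mapsto 2H$ preserves $\mathbb Z$ and $\mathbb Z/p^r$ up to isomorphism, turns $\mathbb Z/2^{r+1}$ into $\mathbb Z/2^r$, and kills $\mathbb Z/2$.

### Previous results

Davis and Januszkiewicz [DJ] computed $H^*(Y;\mathbb F_2)$. Suciu and Trevisan [ST] obtained the rational formula by viewing $Y$ as an abelian cover of the Davis–Januszkiewicz space. Choi and Park [CP] proved the formula over rings in which 2 is invertible.

For shellable $K$, Theorem A is the main theorem of Cai and Choi [CC, Theorem 1.1]. Their proof uses a shelling to decompose $Y$ and each $K_\omega$. It compares these decompositions through a divisibility estimate for transferred cubical cochains. Liu and Peng [LP] gave a motivic analogue. Franz [Fr] constructed a differential graded algebra model of $Y$ for arbitrary $K$.

The simplest earlier proof that I know is Fan's [Fa, §6]. He replaces the transferred cochains by explicit invariant cochains. The resulting map is not a quasi-isomorphism, so he treats the shellable case using diagram lemmas for "truncated isomorphisms". By a further argument he extends the formula to PL spheres, and hence to all real toric manifolds. He also describes the products, and conjectures that these results hold for Cohen–Macaulay complexes over $\mathbb F_2$ [Fa, end of §2].

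### What is new

We show that the covering-space approach of Suciu and Trevisan works over $\mathbb Z$ once $H^*$ is replaced by $2H^*$. With $B=(\mathbb RP^\infty,*)^K$, the proof consists of two isomorphisms:
$$2H^k(Y)\;\cong\;\bigoplus_{\omega\in W}2H^k(B;\mathbb Z_\omega)\;\cong\;\bigoplus_{\omega\in W}\widetilde H^{k-1}(K_\omega).$$
The first comes from applying a general lemma on double covers $n$ times. That lemma is the new step. The second is read off from the usual cells of $\mathbb RP^\infty$ and holds for every $K$.

The proof needs no cell or handle decomposition of $Y$, no divisibility estimate, and no comparison of cohomology along a shelling. Shellability enters only through the classical fact that the rows of $\lambda$ give a regular sequence in the face ring. One argument therefore proves the formula of Cai and Choi, Fan's extension of it, and the additive formula in Fan's conjecture. We do not treat the multiplicative part of that conjecture.

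Sections 2–4 contain the complete proof of Theorem A. Section 5 recovers the supplementary results of [CC]: the number of $\mathbb Z/2$ summands, the Bockstein spectral sequence, and the cochain-level form of the theorem.

## 2. A lemma on double covers

Let $p\colon\widetilde X\to X$ be a double cover of CW complexes. Let $\theta\in H^1(X;\mathbb F_2)$ be its class and $S$ its sign local system, so that $p^*S=\mathbb Z$. We use two standard facts.

* The Gysin sequence [Ha, §4.3]
$$H^{k-1}(X;\mathbb F_2)\xrightarrow{\theta}H^k(X;\mathbb F_2)\xrightarrow{p^*}H^k(\widetilde X;\mathbb F_2)\xrightarrow{\rm tr}H^k(X;\mathbb F_2)\xrightarrow{\theta}H^{k+1}(X;\mathbb F_2)$$
is exact. The transfer $\rm tr$ adds the values of a cochain on the two lifts of a cell.
* For a complex $C$ of torsion-free groups, the Bockstein $\beta\colon H^{k-1}(C/2C)\to H^k(C)$ is natural in $C$. Its image consists of the elements killed by 2.

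**Lemma 1.** *Suppose that multiplication by $\theta$ is injective on $H^*(X;\mathbb F_2)$. Then $H^*(\widetilde X;\mathbb F_2)=H^*(X;\mathbb F_2)/(\theta)$. Moreover, for every local system $L$ on $X$ with fibre $\mathbb Z$, pullback gives an isomorphism*
$$2H^*(X;L)\oplus2H^*(X;L\otimes S)\xrightarrow{\ \cong\ }2H^*(\widetilde X;p^*L).$$

*Proof.* By the Gysin sequence, $\rm tr$ is zero in cohomology, and the first assertion follows.

Let $C=C^*(\widetilde X;p^*L)$. Over each cell of $X$, a cochain in $C$ is a pair of values $(a,b)$, and the deck involution $\tau$ swaps them. The eigencomplexes of $\tau$ are
$$C^+=\{(a,a)\}=C^*(X;L),\qquad C^-=\{(a,-a)\}=C^*(X;L\otimes S).$$
Consider the cochain maps
$$i\colon C^+\oplus C^-\to C,\qquad t\colon C\to C^+\oplus C^-,$$
where $i$ is the sum of the inclusions and $t=(1+\tau,\,1-\tau)$. Then $ti=2$. Both $C^+/2C^+$ and $C^-/2C^-$ equal $C^*(X;\mathbb F_2)$, and $t$ reduces mod 2 to $({\rm tr},{\rm tr})$.

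*Surjectivity.* The image of $i$ consists of the pairs with $a+b$ even. Thus
$$0\to C^+\oplus C^-\xrightarrow{\,i\,}C\to C^*(X;\mathbb F_2)\to0$$
is exact, where the last map is reduction mod 2 followed by $\rm tr$. That map is zero in cohomology. Hence $i$ is onto on $H^*$, and therefore on $2H^*$.

*Injectivity.* Let $u\in H^*(C^+\oplus C^-)$ satisfy $i(2u)=0$. Then $i(u)$ is killed by 2, so $i(u)=\beta y$ for some $y\in H^*(\widetilde X;\mathbb F_2)$. Therefore
$$2u=t\,i(u)=t\,\beta y=\beta({\rm tr}\,y,\ {\rm tr}\,y)=0.\qquad\square$$

## 3. The Davis–Januszkiewicz space

The group $\mathbb F_2^m$ acts freely on $E=(S^\infty,S^0)^K$, with quotient $B=(\mathbb RP^\infty,*)^K$. For $\omega\in\mathbb F_2^m$, the character $g\mapsto(-1)^{\omega\cdot g}$ defines a local system $\mathbb Z_\omega$ on $B$. We use the same symbol for its pullback to any intermediate cover.

The cellular cochain complexes of $\mathbb RP^\infty$ with constant and with twisted coefficients are, respectively,
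$$\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{2}\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{2}\cdots,\qquad\quad \mathbb Z\xrightarrow{2}\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{2}\mathbb Z\xrightarrow{0}\cdots.\tag{1}$$
The space $B$ is a subcomplex of $(\mathbb RP^\infty)^m$. So $C^*(B;\mathbb Z_\omega)$ is a quotient of a tensor product of $m$ of these complexes, in which the $i$th factor is twisted exactly when $i\in\omega$. Write $x^a$, for $a\in\mathbb Z_{\geq0}^m$, for the basis of the tensor product. The quotient sets $x^a=0$ whenever $\operatorname{supp}a\notin K$.

Mod 2 all these differentials vanish. Restriction from $(\mathbb RP^\infty)^m$ therefore gives the familiar identification [DJ] with the face ring:
$$H^*(B;\mathbb F_2)=\mathbb F_2[K]:=\mathbb F_2[x_1,\dots,x_m]/(x_\sigma:\sigma\notin K),\qquad x_\sigma=\prod_{i\in\sigma}x_i .$$

**Lemma 2.** *For every $K$ and $\omega$, we have $2H^k(B;\mathbb Z_\omega)\cong\widetilde H^{k-1}(K_\omega)$.*

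*Proof.* For any complex $(D,\delta)$ of free abelian groups there is a natural isomorphism
$$2H^*(D,2\delta)=\frac{2\ker\delta}{2\operatorname{im}\delta}\cong H^*(D,\delta).\tag{2}$$
Take $D=C^*(B;\mathbb Z_\omega)$. Its differential is $2\delta$, where $\delta$ is obtained by replacing each 2 in (1) by 1. We compute $H^*(D,\delta)$.

The $i$th tensor factor is a direct sum of blocks, occupying the degrees
$$\{0\},\{1,2\},\{3,4\},\dots\quad\text{if } i\notin\omega,\qquad\qquad\{0,1\},\{2,3\},\dots\quad\text{if } i\in\omega.$$
Hence $(D,\delta)$ is a direct sum indexed by the choices of one block for each $i$.

Choosing the first block for every $i$ gives the summand with basis $\{x_\sigma:\sigma\in K_\omega\}$ and differential
$$\delta x_\sigma=\sum_{i\in\omega\setminus\sigma}(-1)^{|\{l\in\sigma\,:\,l<i\}|}\,x_{\sigma\cup\{i\}}.$$
This is the augmented simplicial cochain complex $\widetilde C^{*-1}(K_\omega)$.

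Every other choice includes, for some $i$, a block $\{r,r+1\}$ with $r\ge1$. The condition $\operatorname{supp}a\in K$ does not depend on whether $a_i$ is $r$ or $r+1$. The summand therefore has $\mathbb Z\xrightarrow{1}\mathbb Z$ as a tensor factor, and is acyclic. $\square$

## 4. Proof of Theorem A

**Step 1: the linear forms $\theta_j=\sum_{i\in\lambda_j}x_i$, for $1\le j\le n$, form a regular sequence in $\mathbb F_2[K]$.**

This is classical. The condition on $\lambda$ says that the $\theta_j$ are a linear system of parameters [St, Ch. III, §2]. In a graded Cohen–Macaulay algebra, every homogeneous system of parameters is a regular sequence [St, Ch. I, §5].

For completeness, here is the standard direct argument for shellable $K$ (see [KK] and [St, Ch. III, §2]). Let $F_1,\dots,F_s$ be a shelling. Then the faces of $F_j$ lying in no earlier facet form an interval $[R_j,F_j]$, where $R_j$ is the restriction of $F_j$. Let $J_j$ be the ideal spanned by the monomials whose support lies in none of $F_1,\dots,F_{j-1}$. We have $J_1=\mathbb F_2[K]$, $J_{s+1}=0$, and
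$$J_j/J_{j+1}=x_{R_j}\,\mathbb F_2[x_i:i\in F_j],$$
where the other variables act by zero. The forms $\theta_1,\dots,\theta_n$ restrict to a basis of the linear forms in the $x_i$ with $i\in F_j$. Consequently
$$J_j\ \text{ is free over the polynomial ring }\mathbb F_2[\theta_1,\dots,\theta_n],\text{ with basis }x_{R_j},\dots,x_{R_s}.\tag{3}$$
The case $j=1$ gives regularity.

**Step 2: up to homotopy, $Y$ is the top of a tower of double covers of $B$.**

Put $X_j=E/G_j$, where $G_j=\{g\in\mathbb F_2^m:\lambda_1\cdot g=\dots=\lambda_j\cdot g=0\}$. In the tower
$$X_n\to X_{n-1}\to\dots\to X_0=B,$$
the double cover $X_j\to X_{j-1}$ has class $\theta_j$ and sign system $\mathbb Z_{\lambda_j}$.

The first coordinate $(S^\infty,S^0)\to([-1,1],\{\pm1\})$ commutes with sign change and is a homotopy equivalence of pairs. Applied in each factor, it gives an equivariant map $E\to\mathbb R\mathcal Z_K$ that is a homotopy equivalence. The group $G_n=\ker\lambda$ acts freely on both spaces, so $X_n\simeq Y$. This model of $Y$ is well known [DJ, ST, Fr].

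**Step 3: apply Lemma 1 to each cover.**

Suppose that $H^*(X_{j-1};\mathbb F_2)=\mathbb F_2[K]/(\theta_1,\dots,\theta_{j-1})$, as is true for $j=1$. By Step 1, multiplication by $\theta_j$ is injective on this ring. Lemma 1 gives
$$H^*(X_j;\mathbb F_2)=\mathbb F_2[K]/(\theta_1,\dots,\theta_j)\tag{4}$$
and, for every $\omega$,
$$2H^*(X_j;\mathbb Z_\omega)\cong2H^*(X_{j-1};\mathbb Z_\omega)\oplus2H^*(X_{j-1};\mathbb Z_{\omega+\lambda_j}).$$
By induction these statements hold for all $j$. Composing the isomorphisms and applying Lemma 2, we obtain
$$2H^k(Y)\cong\bigoplus_{\omega\in W}2H^k(B;\mathbb Z_\omega)\cong\bigoplus_{\omega\in W}\widetilde H^{k-1}(K_\omega).\qquad\square$$

## 5. The supplementary results

### The full groups and the Bockstein spectral sequence

For shellable $K$, the following statements are [CC, Corollary 1.2 and Theorem 1.7].

**Corollary 3.** *Let $K$ be as in Theorem A.*

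1. *The groups $H^*(Y)$ are determined by the groups $\widetilde H^*(K_\omega)$, for $\omega\in W$, and the $h$-vector of $K$.*
2. *The mod 2 Bockstein spectral sequences, taken reduced for $K_\omega$, satisfy $E_{r+1}^k(Y)\cong\bigoplus_{\omega\in W}E_r^{k-1}(K_\omega)$ for $r\geq1$. In particular, $E_2^k(Y)\cong\bigoplus_{\omega\in W}\widetilde H^{k-1}(K_\omega;\mathbb F_2)$.*

*Proof.* The Hilbert series of $\mathbb F_2[K]$ is $\sum_k h_kT^k/(1-T)^n$. By Step 1 and (4), $\dim H^k(Y;\mathbb F_2)=h_k$. Let $b_k$ be the rank of $H^k(Y)$, and let $c_k$ be the number of cyclic summands of its 2-primary torsion. Universal coefficients give
$$h_k=b_k+c_k+c_{k+1},\qquad c_0=0.$$
Theorem A determines all summands other than $\mathbb Z/2$. This recursion then determines the number of summands $\mathbb Z/2$, which proves the first statement.

In a Bockstein spectral sequence, $E_r^k$ has one generator for each summand $\mathbb Z$ of $H^k$. It also has one for each summand $\mathbb Z/2^q$, with $q\ge r$, of $H^k$ or of $H^{k+1}$. The differential $d_r$ joins the two generators belonging to each summand $\mathbb Z/2^r$. The second statement now follows from Theorem A. $\square$

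### The cochain-level form

Put $A_\omega=\widetilde C^{*-1}(K_\omega)$ and $A=\bigoplus_{\omega\in W}A_\omega$, with simplicial coboundary $\delta$. Write $[\sigma,\omega]$ for the basis element of $A_\omega$ given by $\sigma\in K_\omega$. The proof of Lemma 2 embeds $(A_\omega,2\delta)$ in $C^*(B;\mathbb Z_\omega)$. Pulling back to $X_n\simeq Y$ gives a map to cellular cochains,
$$\phi\colon(A,2\delta)\to C^*(Y).$$
Section 4 shows that $\phi$ induces an isomorphism on $2H^*$. By construction, $\phi[\sigma,\omega]$ reduces mod 2 to a cocycle representing $x_\sigma$.

Now let $K$ be shellable, with $F_j$ and $R_j$ as in Step 1. The projection $W\to\mathbb F_2^{F_j}$ is bijective, so there is a unique $\omega_j\in W$ with $\omega_j\cap F_j=R_j$. The next statement is the counterpart of [CC, Theorem 5.2], with pullback in place of their normalized transfer.

**Theorem B.** *There are elements $z_j\in A_{\omega_j}$ of degree $|R_j|$, for $1\le j\le s$, which form a basis of a subcomplex $M=\bigoplus_\omega M_\omega$ of $(A,\delta)$ with the following properties.*

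* (a) *Each inclusion $(M_\omega,\delta)\to(A_\omega,\delta)$ is a homotopy equivalence.*
* (b) *The mod 2 class of $\phi(z_j)$ is $x_{R_j}$ plus a linear combination of the $x_{R_l}$ with $l>j$.*
* (c) *The map $\phi\colon(M,2\delta)\to C^*(Y)$ is a homotopy equivalence.*

*Proof.* The complexes are bounded and free, so for (a) and (c) it suffices to obtain quasi-isomorphisms.

(a) Let $A_{\ge j}$ be the subcomplex spanned by the $[\sigma,\omega]$ for which $\sigma$ lies in none of $F_1,\dots,F_{j-1}$. The $\omega$-component of $A_{\ge j}/A_{\ge j+1}$ has a basis indexed by the faces $R_j\subset\sigma\subset F_j\cap\omega$. If $\omega\ne\omega_j$, this component is either zero or, up to shift and signs, the augmented cochain complex of a nonempty simplex. In both cases it is acyclic. If $\omega=\omega_j$, it is $\mathbb Ze_j$, where $e_j=[R_j,\omega_j]$.

We construct the $z_j$ by descending induction, starting from $M_{\ge s+1}=A_{\ge s+1}=0$. Suppose that $z_{j+1},\dots,z_s$ span a subcomplex $M_{\ge j+1}$ whose inclusion in $A_{\ge j+1}$ is a quasi-isomorphism. Since $\delta e_j$ is a cocycle of $A_{\ge j+1}$, we can write
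$$\delta e_j=c+\delta b,\qquad c\in M_{\ge j+1},\quad b\in A_{\ge j+1}.$$
By projecting, we may take $b$ and $c$ in $A_{\omega_j}$. Put $z_j=e_j-b$, so that $\delta z_j=c$. Then $M_{\ge j}=\mathbb Zz_j\oplus M_{\ge j+1}$ is a subcomplex, and its inclusion in $A_{\ge j}$ is a quasi-isomorphism by the five lemma. Take $M=M_{\ge1}$.

(b) The mod 2 class of $\phi(e_j)$ is $x_{R_j}$, and that of $\phi(b)$ lies in the image of $J_{j+1}$. Apply (3).

(c) By (b), (3) and (4), the map $\phi|_M$ is an isomorphism on mod 2 cohomology. So multiplication by 2 is bijective on the cohomology of its mapping cone. By (a) and (2), $\phi|_M$ is also an isomorphism on $2H^*$. So the cohomology of the cone vanishes after inverting 2, and is therefore zero. $\square$

**Remark.** The arXiv version of [CC] states (b) without the later terms. These terms are necessary, whichever cochain map is used. Take the hexagon with shelling $12,23,34,45,56,61$, and let $\lambda$ have rows $\{1,3,4,6\}$ and $\{2,3,5,6\}$. Then $R_3=\{4\}$ and $\omega_3=\{1,2,4,5\}$. The only generator of degree 2 belongs to $\omega_6=\{1,3,4,6\}$, so $z_3$ is a cocycle. Its image is thus an integral class, whose reduction is killed by $Sq^1$. But $Sq^1x_4=x_4^2=x_4x_5\neq0$. This correction does not affect the formula for the cohomology groups.
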